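\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title[Counting Invariant Components in Every Component of a Stratum]{Counting Invariant Components of Translation Surfaces in Every Connected Component of a Stratum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vertical flow divides a translation surface into periodic and minimal components. For every connected component of every stratum, we determine which numbers of periodic and minimal components occur together, and which genera the minimal components can have.

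The possible numbers were found by Lindsey for the hyperelliptic components, and Naveh gave sharp bounds for whole strata. Outside the hyperelliptic components, our answer is a packing condition on the orders of the zeros, with three families of exceptions caused by the spin structure and one sporadic exception in genus four.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a translation surface of genus $g\ge2$, and let $\Gamma$ be the union of its zeros and its vertical saddle connections. We call the connected components of $S-\Gamma$ \emph{domains}. A domain is either a cylinder of closed vertical leaves or is \emph{minimal}, meaning that each infinite vertical half-leaf in it is dense in it. The closures of the domains are the periodic and minimal components of the vertical flow. By the genus of a minimal component we mean the genus of its domain, which is positive. We say that $S$ has \emph{type} $(p;\bh)$ if it has $p$ periodic components and $m$ minimal components, of genera $\bh=(h_1,\dots,h_m)$. We write $H=h_1+\dots+h_m$, and $1^m$ for the list $(1,\dots,1)$.

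Let $\kappa=(a_1,\dots,a_n)$ be the orders of the zeros. For $H\le g-1$, define $N(\kappa,\bh)\geq1$ to be the largest $N$ for which there are partitions $\{1,\dots,n\}=I_1\sqcup\dots\sqcup I_N$ and $\{1,\dots,m\}=J_1\sqcup\dots\sqcup J_N$, with the $I_s$ nonempty and the $J_s$ possibly empty, such that
\begin{equation}\label{e:packing}
2\sum_{j\in J_s}h_j\le\sum_{i\in I_s}a_i\qquad(1\le s\le N).
\end{equation}

\begin{theorem}\label{t:main}
Let $\cC$ be a connected component of a stratum $\cH(\kappa)$ of genus $g\ge2$. Let $p,m\ge0$ with $p+m\ge1$, and let $h_1,\dots,h_m\ge1$.
\begin{enumerate}
\item If $\cC$ is hyperelliptic, it contains a surface of type $(p;\bh)$ if and only if
$$2p+m+2H\le2g+n.$$
\item If $\cC$ is not hyperelliptic, it contains a surface of type $(p;\bh)$ if and only if either
$$H\le g-1\quad\text{and}\quad p\le g-1-H+N(\kappa,\bh),$$
or
$$H=g,\quad p=0\quad\text{and}\quad\max_i a_i\le2g-1-m,$$
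except in the following cases, where it contains no such surface:
\begin{enumerate}
\item[(a)] all $a_i$ are even, $H=g$, all $h_j\le2$, and the spin parity of $\cC$ differs from $m\bmod2$;
\item[(b)] $\cC=\cH^{even}(\kappa)$ and the type is $(n;1^{g-1})$;
\item[(c)] $\cC=\cH^{even}(2,\dots,2)$ and the type is $(g;1^{g-2})$;
\item[(d)] $\cC=\cH^{even}(6)$ and the type is $(0;1,1,1)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

If we forget the genera, the conditions become linear.

\begin{corollary}\label{c:pairs}
Let $\cC$ be a non-hyperelliptic component of $\cH(\kappa)$, let $2k$ be the number of odd $a_i$, and let $p+m\geq 1$. Some surface in $\cC$ has exactly $p$ periodic and $m$ minimal components if and only if either
$$m\le g-1,\qquad p+m\le g+n-1,\qquad p+2m\le2g+n-2-k,$$
or $m=g$, $p=0$ and $\max a_i\le g-1$, with exactly these exceptions: $m=g$ when $\cC$ has a spin parity different from $g\bmod2$; $(p,m)=(n,g-1)$ in $\cH^{even}(\kappa)$; $(p,m)=(g,g-2)$ in $\cH^{even}(2,\dots,2)$; and $(p,m)=(0,3)$ in $\cH^{even}(6)$.
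\end{corollary}

Theorem \ref{t:main} extends the main theorem of Lindsey \cite{L}, which says that a pair $(p,m)$ occurs in a hyperelliptic component exactly when $3m+2p\le2g+n$. That paper leaves the other components to later work, and we know of no subsequent treatment of them. The inequalities in Corollary \ref{c:pairs} are those of Naveh \cite{N}, who proved that they are sharp over each whole stratum. The corollary says exactly which components of the stratum attain them. The genera appear in neither result, and we use neither result in the proofs.

The packing number cannot be avoided. For example, if all $a_i$ equal $2B$ and $H=g-1$, then the type $(n;\bh)$ occurs in $\cH^{odd}(\kappa)$ exactly when the $h_j$ can be divided into $n$ groups of sum $B$. We also show that a type which occurs in $\cC$ occurs on a dense subset of $\cC$ (Corollary \ref{c:dense}). We do not treat half-translation surfaces.

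Several ingredients come from earlier work. Our surgeries are versions of the slit, figure-eight and zero-splitting constructions of Kontsevich--Zorich \cite{KZ} and Eskin--Masur--Zorich \cite{EMZ}, who also computed their effect on the spin parity. In particular, the parity of a cyclic gluing of $g$ slit tori, an instance of (a), is known from \cite[Lemma 10.1]{EMZ}; see also \cite{W}. Bauer and Goujard \cite{BG} found a related parity obstruction for generic configurations of homologous saddle connections whose complement consists of tori and cylinders. The inequality $a_i\le2g-1-m$ is the condition of Gendron and Tahar \cite[Theorem 1.5]{GT} for a differential on the sphere, with poles of orders $2h_j$, to have vanishing residues. The star-shaped gluing in Proposition \ref{p:hyp} and the horizontal rescaling of one component in Lemma \ref{l:delete} follow ideas in \cite{L}.

\subsection*{Background}

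For the decomposition into domains see \cite[\S11]{St} or \cite{MT}. On auxiliary surfaces we allow marked points. They are treated as zeros of order $0$, and so belong to $\Gamma$.

The \emph{index} $\ind\gamma$ of a smooth closed curve avoiding the zeros is the winding number of its tangent vector. If $F$ is a compact subsurface with no zero on its boundary, then
\begin{equation}\label{e:PH}
\sum_{\beta\subset\partial F}\ind\beta=\chi(F)+\sum_{z\in F}\operatorname{ord}z .
\end{equation}
Let $U$ be a thin regular neighborhood of $\Gamma$. The infinite separatrices that leave $U$ through a boundary curve $\beta$ are alternately upward and downward. If there are $2\nu(\beta)$ of them, then $\ind\beta=\nu(\beta)$. We have $\nu(\beta)=0$ exactly when $\beta$ lies in a cylinder. The curves of $\partial U$ lying in a given domain are called its \emph{boundary curves}. For a minimal domain of genus $h$, \eqref{e:PH} gives
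\begin{equation}\label{e:nu}
\sum_\beta(\nu(\beta)-1)=2h-2,\qquad\text{with every }\nu(\beta)\ge1.
\end{equation}
Thus the type is a topological invariant of $S-\Gamma$: the cylinders are the domains of genus zero.

If all zeros have even order, the formula $q(\gamma)=\ind\gamma+1$ for simple closed curves defines a quadratic form on $H_1(S;\Z/2)$, with $q(x+y)=q(x)+q(y)+x\cdot y$. Its Arf invariant $\phi(S)$ is the \emph{spin parity} \cite{J,KZ}. A \emph{loop} will mean a vertical saddle connection from a zero to itself. If a loop $e$ makes the angle $(2r+1)\pi$ on one side, then $q(e)=r+1$. If it makes the angle $\pi$ on one side, it is a whole boundary component of a cylinder, and we call it a \emph{cylinder loop}. Cylinder loops have $q=1$.

We use the following facts from \cite{KZ}. The strata $\cH(2g-2)$ and $\cH(g-1,g-1)$ have one hyperelliptic component each, and the other strata have none. This component consists of the canonical double covers of the half-translation spheres in $\mathcal Q(2g+n-4,-1^{2g+n})$; we write $\iota$ for the covering involution. A surface in $\cH(2g-2)$ lies in it if and only if the underlying curve is hyperelliptic. In genus $2$ there are no other components. For $g\ge3$ there is exactly one non-hyperelliptic component if some $a_i$ is odd. If all $a_i$ are even, the non-hyperelliptic components are $\cH^{odd}(\kappa)$ and, when $g\ge4$, $\cH^{even}(\kappa)$. Flat tori and the surfaces in $\cH(2)$ have odd parity. The components $\cH^{hyp}(4)$, $\cH^{hyp}(2,2)$ and $\cH^{hyp}(6)$ have even parity.

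\section{Blocks, spin parity and upper bounds}

Throughout this section $S\in\cH(\kappa)$ has type $(p;\bh)$.

\begin{lemma}\label{l:hyp}
If $S$ lies in a hyperelliptic component, then $\iota$ preserves every domain, the quotient of each domain is a disc, and $2p+m+2H\le2g+n$.
\end{lemma}

\begin{proof}
All zeros have the same image in the sphere $S/\iota$. Hence the graph $\Gamma/\iota$ is connected, and its complementary regions are open discs. Suppose such a disc contains $w$ poles. If $w\le1$, its preimage consists of discs, which are not domains. So $w\ge2$, and the preimage is a single domain, of genus $\lfloor(w-1)/2\rfloor$. A cylinder therefore uses $2$ of the $2g+n$ poles, and a minimal domain of genus $h$ uses at least $2h+1$.
\end{proof}

\begin{lemma}\label{l:cut}
If $p\ge1$, then $H\le g-1$ and $p\le g-1-H+N(\kappa,\bh)$.
\end{lemma}

\begin{proof}
Cut $S$ along one closed leaf in each cylinder, obtaining connected pieces $F_1,\dots,F_r$. Each piece contains a zero. Let $F_s$ have genus $g_s$ and $c_s$ boundary curves. Let $A_s$ be the sum of the orders of its zeros and $H_s$ the sum of the genera of its minimal domains. The boundary curves have nonzero periods which add up to zero, so $c_s\ge2$. By \eqref{e:PH},
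\begin{equation}\label{e:piece}
A_s=2g_s-2+c_s\ge2g_s\ge2H_s.
\end{equation}
Hence $H\le g-1$ and $r\le N(\kappa,\bh)$. Summing the equality in \eqref{e:piece} and using $\sum c_s=2p$, we get
\begin{equation}\label{e:count}
p=g-1+r-\sum_sg_s\le g-1+N(\kappa,\bh)-H.\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{l:full}
We have $H\le g$. If $H=g$, then $p=0$ and $a_i\le2g-1-m$ for all $i$.
\end{lemma}

\begin{proof}
The domains are disjoint, so $H\le g$. Suppose $H=g$. Then $p=0$ by Lemma \ref{l:cut}. The domains contain a symplectic basis of $H_1(S;\Z)$ disjoint from $U$, so every closed curve in $U$ is null-homologous.

Let $z$ be a zero of order $a$, and let $G$ be the component of $\Gamma$ containing it. The curves of $\partial U$ that surround $G$ are separating, so they lie in distinct domains. By \eqref{e:nu}, at most $\sum_j(2h_j-1)=2g-m$ infinite upward separatrices start on $G$.

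Start along any of the $a+1$ upward separatrices at $z$ and follow the flow. At each zero, continue along the outgoing separatrix that makes the angle $\pi$ on the right. A closed upward path has nonzero period, so our path never returns to a zero it has visited. It therefore ends in an infinite upward separatrix. The continuation rule is injective and no path returns to $z$, so different paths end in different separatrices. Thus $a+1\le2g-m$.
\end{proof}

A \emph{block} of genus $h\ge1$ is a translation surface $Y$ with boundary, obtained by slitting a closed translation surface of genus $h$ along a vertical segment whose endpoints are distinct and include all the zeros. Its boundary consists of two vertical edges. They meet in a lower corner of angle $2\pi(b+1)$ and an upper corner of angle $2\pi(b'+1)$, where $b,b'\ge0$ and $b+b'=2h-2$. Let $\phi(Y)$ be the Arf invariant of $\ind+1$ on $H_1(Y;\Z/2)$. A block of genus one is a slit flat torus, and has $b=0$ and $\phi(Y)=1$.

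We use two kinds of blocks. A block is \emph{minimal} if its interior is a single minimal domain. A \emph{periodic} block is a flat torus with closed vertical leaves, slit along part of a leaf; it contains a single domain, a cylinder.

To \emph{insert} $Y$ along a loop $e$ of $S$, rescale $Y$ so that its edges have the length of $e$, cut $S$ open along $e$, and glue the two sides to the edges of $Y$ by translations. The order of the zero on $e$ increases by $2h$. The old domains are unchanged, and the domain of $Y$ is added to them. The edges of $Y$ become two loops, the \emph{copies} of $e$. Each copy makes the same angle as $e$ did on its side facing away from $Y$. So the copies have the same value of $q$ as $e$, and if $e$ is a cylinder loop then so is one of its copies.

\begin{lemma}\label{l:insert}
Suppose all zeros of $S$ have even order, and $S'$ is obtained by inserting $Y$ along $e$. Then
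$$\phi(S')=\phi(S)+\phi(Y)+(b+1)\,q(e)\pmod2.$$
In particular, inserting a block of genus one along a loop with $q(e)=1$ preserves the parity.
\end{lemma}

\begin{proof}
Topologically $S'$ is the connected sum of $S$ and a surface of genus $h$, so $H_1(S';\Z/2)$ is the orthogonal sum of $H_1(S;\Z/2)$ and $H_1(Y;\Z/2)$. Represent a class $x$ of the first summand by a simple closed curve in $S$ which is horizontal where it crosses $e$. In $S'$, reconnect it at each crossing by an arc of $Y$ that follows the boundary around the lower corner. These arcs can be taken disjoint, and the tangent turns through $\pm2\pi(b+1)$ along each of them. So the form of $S'$ takes the value $q(x)+(b+1)\,x\cdot e$ on $x$. Adding the linear form $x\mapsto x\cdot v$ to $q$ changes its Arf invariant by $q(v)$, and the formula follows.
\end{proof}

\begin{lemma}\label{l:nonhyp}
Suppose $S$ lies in a hyperelliptic component and contains a minimal or periodic block $Y$ whose two edges are saddle connections. Then the same domain lies beyond both edges of $Y$. If $Y$ is minimal, then also $b=b'$.
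\end{lemma}

\begin{proof}
By Lemma \ref{l:hyp}, $\iota$ preserves every domain, and it exchanges left and right. The edges of $Y$ are the only saddle connections separating the domain of $Y$ from another domain. So $\iota$ exchanges them, and the domains beyond them coincide. If $Y$ is minimal, $\iota$ induces an isometry of $Y$ that reverses the vertical direction, and so exchanges the two corners.
\end{proof}

We turn to the four exceptions. For the rest of this section, all zeros have even order.

\begin{lemma}\label{l:domain}
Let $D$ be a minimal domain, and let $V$ be the image of $H_1(D;\Z/2)$ in $H_1(S;\Z/2)$. Then $V$ is spanned by classes $v_1,\dots,v_r$, $r\ge2$, with $q(v_i)=1$, such that the graph joining $i$ to $l$ when $v_i\cdot v_l=1$ is connected. In particular, $V$ contains a symplectic plane of Arf invariant $1$.
\end{lemma}

\begin{proof}
Take a horizontal segment $I\subset D$. The first return map to $I$ exchanges subintervals $I_1,\dots,I_r$, numbered from left to right. Let $v_i$ go up from the midpoint of $I_i$ until it returns to $I$, and then close up along $I$. This simple curve can be perturbed so that its tangent always points upward, so $q(v_i)=1$.

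The complement in $D$ of $I$ and the open rectangles over the $I_i$ consists of vertical segments, each attached to $I$. A closed curve in $D$ can be pushed off these segments by sliding its crossings along them to $I$. Hence the $v_i$ span $V$.

We have $v_i\cdot v_l=1$ exactly when the return map reverses the order of $I_i$ and $I_l$. In that case every index between $i$ and $l$ is joined to one of them, so the components of the graph are sets of consecutive indices. If there were more than one, the return map would preserve a proper initial subinterval of $I$, contradicting minimality. Finally, two adjacent vertices span a plane of Arf invariant $1$.
\end{proof}

\begin{lemma}\label{l:a}
If $H=g$ and all $h_j\le2$, then $\phi(S)=m\bmod2$.
\end{lemma}

\begin{proof}
The spaces $V$ of the $m$ domains are mutually orthogonal, and their intersection forms have ranks $2h_j$, with sum $2g$. So they are nondegenerate and $H_1(S;\Z/2)$ is their orthogonal sum. It suffices to show that each has Arf invariant $1$. For $h_j=1$ this is part of Lemma \ref{l:domain}. A four-dimensional space of Arf invariant $0$ is the orthogonal sum of two planes of Arf invariant $1$, and its vectors with $q=1$ are the nonzero vectors of these planes. A family of such vectors with connected intersection graph lies in one plane and cannot span. So Lemma \ref{l:domain} settles $h_j=2$ as well.
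\end{proof}

Suppose a minimal domain of genus one has a single boundary curve. This curve is separating, so it has period zero. If it runs along any saddle connection, it must therefore run along at least two, counted with multiplicity. If it runs along exactly two, they have equal lengths and are traversed in opposite directions, so the domain is the interior of a block. When these two edges are distinct loops at one zero, we can \emph{remove} the block by deleting it and gluing the two free edges together. This is the inverse of insertion.

\begin{lemma}\label{l:bc}
If $S$ has type $(n;1^{g-1})$, or if $\kappa=(2,\dots,2)$ and $S$ has type $(g;1^{g-2})$, then $\phi(S)=1$.
\end{lemma}

\begin{proof}
In both cases $p=g-1-H+n$. In the notation of Lemma \ref{l:cut}, \eqref{e:count} forces $r=n$ and $g_s=H_s$ for all $s$. So each piece contains a single zero, and $A_s=2H_s-2+c_s$. In the first case $\sum(c_s-2)=0$, so every $c_s=2$. In the second case $A_s=2$, so $(H_s,c_s)$ is $(1,2)$ or $(0,4)$. Thus every piece $F_s$ containing a minimal domain has $c_s=2$.

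The part of $\Gamma$ in such a piece is a bouquet of loops. Since $g_s=H_s$, the neighborhood of the bouquet is planar and each minimal domain of $F_s$ has a single boundary curve. The dual graph of a planar bouquet is a tree. Here its vertices are the two half-cylinders and the minimal domains, and the latter have degree at least two. So the tree is a path, with the half-cylinders at its ends, and every minimal domain is the interior of a block.

Remove these blocks one at a time, starting from an end of the path. Each removal undoes an insertion along a cylinder loop, so it preserves the parity by Lemma \ref{l:insert}. After doing this in all pieces we are left, apart from marked points, with a flat torus in the first case and a surface in $\cH(2)$ in the second. Both are odd.
\end{proof}

\begin{lemma}\label{l:d}
Suppose $S\in\cH(6)$ has type $(0;1,1,1)$ and $\phi(S)=0$. Then $S$ has four loops, each with $q=1$, and $S\in\cH^{hyp}(6)$.
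\end{lemma}

\begin{proof}
By Lemma \ref{l:domain}, the three domains carry mutually orthogonal planes of Arf invariant $1$. Their orthogonal complement $W$ is a plane, and it has Arf invariant $1$ because $\phi(S)=0$. So $q=1$ on $W-\{0\}$. Every closed curve in $U$ has its class in $W$. Hence every nonseparating simple closed curve in $U$ has $q=1$. This applies to the loops, whose periods are nonzero.

By \eqref{e:nu}, each curve of $\partial U$ has index $1$, so it has $q=0$ and is separating. Each domain therefore has one boundary curve. Of the $14$ separatrices, $6$ are infinite and the other $8$ form four loops. The eight sides of these loops are shared among three domains, each of which has at least two. So one domain has exactly two, and is the interior of a block.

Removing this block gives a surface $S_1\in\cH(4)$ without cylinders and a loop $e\subset S_1$ with $q(e)=1$. By Lemma \ref{l:insert}, $\phi(S_1)=0$, so $S_1\in\cH^{hyp}(4)$. The angles on the two sides of $e$ add up to $10\pi$. Since $q(e)=1$ and $e$ is not a cylinder loop, both are $5\pi$. The involution of $S_1$ is the rotation by $5\pi$ near the zero, so it maps $e$ to itself. It therefore extends over the slit torus by a half-turn. The resulting involution of $S$ has $8-1+3=10$ fixed points, so $S$ is hyperelliptic.
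\end{proof}

\section{Constructing surfaces with prescribed periodic and minimal components}

We will read off types using the following observation. Suppose $K\supset\Gamma$ is a finite union of compact vertical segments, and each component of $K$ contains a zero. Then $K$ is obtained from $\Gamma$ by attaching initial segments of infinite separatrices. So $S-K$ is homeomorphic to $S-\Gamma$, and it determines the type.

Our first lemma reduces the problem to the largest value of $p$ for each $\bh$.

\begin{lemma}\label{l:delete}
If $\cC$ contains a surface of type $(p;\bh)$ with $p\ge1$ and $p+m\ge2$, then it contains one of type $(p-1;\bh)$.
\end{lemma}

\begin{proof}
Let $S$ be such a surface, with a cylinder $C$ and another domain $D$. After a shear fixing the vertical direction, $S$ has no horizontal saddle connection, so its horizontal flow is minimal. Choose a vertical segment $I\subset D$. Cut $S$ along $I$, and along the horizontal rays from the zeros and from the endpoints of $I$ until they first meet $I$ or a zero. This divides $S$ into rectangles with vertical sides in $I$. Every horizontal edge of this cell decomposition has an endpoint on $I$, so it has positive length outside $C$.

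The graph $\Gamma$ divides each rectangle into vertical strips. For $0\le t\le1$, define $S_t$ by multiplying the widths of the strips in $C$ by $t$. All edges keep positive length, even at $t=0$, and the gluing pattern is constant. So $S_t$ is a path in the stratum, and $S_0\in\cC$.

The domains other than $C$ embed isometrically and disjointly in $S_0$. Their complement $K$ is the image of $C\cup\Gamma$. It is a finite union of vertical segments, and each of its components contains a zero. It contains all vertical saddle connections of $S_0$, since each leaf of a surviving domain is closed or infinite. Hence $S_0$ has type $(p-1;\bh)$.
\end{proof}

The next lemma is known in the language of rational functions \cite{B,GT,SX}. We include a short proof.

\begin{lemma}\label{l:perm}
Let $\tau$ be a permutation of $d$ points with $m$ cycles, counting fixed points. Suppose $1\le a_i\le d-1$ and $a_1+\dots+a_n=d+m-2$. Then $\tau$ is a product, in some order, of cycles of lengths $a_1+1,\dots,a_n+1$ which generate a transitive group.
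\end{lemma}

\begin{proof}
We use induction on $n$. If $n=1$, then $m=1$ and there is nothing to prove.

Let $n=2$, so that $m\le a_1+1\le d$. Write the $j$-th cycle of $\tau$, of length $d_j$, as a product $\alpha_j\beta_j$ of cycles of lengths $u_j$ and $d_j+1-u_j$ with one common point $x_j$. Any $1\le u_j\le d_j$ is possible, so we can arrange that $\sum u_j=a_1+1$. With $\rho=(x_1\,\dots\,x_m)$ we have
$$\tau=(\alpha_1\cdots\alpha_m\rho)(\rho^{-1}\beta_1\cdots\beta_m).$$
The factors are cycles of lengths $a_1+1$ and $a_2+1$ whose supports overlap and cover all $d$ points.

Let $n\ge3$. If $a_n\le m-1$, choose a cycle $\sigma$ of length $a_n+1$ whose points lie in distinct cycles of $\tau$. Then $\tau\sigma^{-1}$ has $m-a_n$ cycles, and induction applies to it and $a_1,\dots,a_{n-1}$. If $a_n\ge m$, then $a_1+a_2\le d-1$. Apply induction to $a_1+a_2,a_3,\dots,a_n$, and write the cycle of length $a_1+a_2+1$ as a product of two cycles with one common point.
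\end{proof}

\medskip
{\bf Regluing discs:} Let $z_1,\dots,z_m$ be zeros of orders $d_1-1,\dots,d_m-1$ on a possibly disconnected translation surface. Small discs around them together form a branched cover of a Euclidean disc $\Delta$, of degree $d=\sum d_j$. Let $\tau$ be its monodromy along $\partial\Delta$, and factor $\tau$ as in Lemma \ref{l:perm}. The factorization defines a connected cover of $\Delta$, branched over $n$ points of a short vertical segment $J$ through the center. Replace the $m$ discs by this cover. The zeros $z_j$ are replaced by zeros of orders $a_1,\dots,a_n$.

The old and new covers agree over $\Delta-J$, so the two surfaces are isomorphic outside the preimages of $J$. Take for $K$ the union of $\Gamma$ and the preimage of $J$ in each surface. By the observation above, the operation does not change the list of genera of the domains. It also leaves the indices of curves outside the discs unchanged.

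For $m=1$ this \emph{splits} a zero into zeros of any prescribed positive orders with the same sum. Splitting preserves the type, and it preserves the parity if all orders are even. As the disc shrinks, the new Riemann surface converges to the old one. The hyperelliptic locus is closed, so a sufficiently small splitting of a non-hyperelliptic curve is non-hyperelliptic. We always take splittings this small.

\medskip
{\bf The minimal blocks:} Every component of $\cH(2h-2)$ contains a surface $X$ without vertical saddle connections; for $h=1$ this is a torus with a marked point. Fix $b+b'=2h-2$. If $b$ or $b'$ is zero, slit $X$ along an initial segment of a downward or upward separatrix. Otherwise, split the zero into zeros of orders $b$ and $b'$, and slit along the unique vertical saddle connection, which joins them. The result is a minimal block $Y$ of genus $h$ with $\phi(Y)=\phi(X)$.

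If $X$ is hyperelliptic and $b=b'=h-1$, the construction can be done symmetrically. For $h=1$, use the half-turn about the midpoint of the slit. For $h\geq 2$, the new cover of $\Delta$ is given by an odd polynomial with derivative proportional to $(\zeta^2-\epsilon^2)^{h-1}$, so $\iota$ extends over it by $\zeta\mapsto-\zeta$. The quotient of this \emph{symmetric block} is a half-translation disc with $2h+1$ simple poles, whose boundary is vertical and has a single corner.

\begin{proposition}\label{p:hyp}
Let $\cC$ be hyperelliptic and let $2p+m+2H\le2g+n$. Then $\cC$ contains a surface of type $(p;\bh)$. If $p\ge1$ and $p+m\ge2$, it can be chosen so that every zero lies on a cylinder loop with different domains on its two sides.
\end{proposition}

\begin{proof}
Put $r=2g+n-(2p+m+2H)$ and $\ell=p+m-1+r$. If $\ell=0$, the type is $(0;g)$, and any surface without vertical saddle connections will do. Suppose $\ell\ge1$.

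For each $j$, take the quotient disc of a symmetric block of genus $h_j$. Take also $p$ quotients of a vertical cylinder by a half-turn. Each of these is a disc with two poles, and we call one of its boundary points its corner. Choose one of the $p+m$ discs as the center, taking a minimal one if $m\ge1$. Divide its boundary into $\ell$ arcs, with the corner among the division points. Fold $r$ of the arcs in half. Glue each remaining arc to the whole boundary of one of the other discs, suitably rescaled, with both ends of the arc going to the corner.

The result is a half-translation sphere in which all division points and corners form a single point. The other singularities are $2p+m+2H+r=2g+n$ simple poles. So its canonical double cover lies in $\cC$. The glued arcs lift to vertical saddle connections, and the open discs lift to the required domains.

If $p\ge1$ and $p+m\ge2$, some cylinder is not the center. Its boundary consists of two loops which are exchanged by $\iota$ and which separate it from the central domain. When there are two zeros, $\iota$ exchanges them, so each lies on one of these loops.
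\end{proof}

\begin{proposition}\label{p:full}
Let $\cC$ be non-hyperelliptic, $H=g$ and $\max a_i\le2g-1-m$. Unless exception \textup{(a)} applies, $\cC$ contains a surface of type $(0;\bh)$.
\end{proposition}

\begin{proof}
If $m=1$, take a surface in $\cC$ without vertical saddle connections. Suppose $m\ge2$, which forces $n\ge2$. Choose $X_j\in\cH(2h_j-2)$ without vertical saddle connections. If $\cC$ has a parity, we require it to equal $\sum\phi(X_j)$. This is possible because both parities occur in $\cH(2h-2)$ for $h\ge3$, and (a) does not apply.

Reglue discs around the zeros of the $X_j$. Here $d=2g-m$, so the hypotheses of Lemma \ref{l:perm} hold. We obtain a connected surface in $\cH(\kappa)$ of type $(0;\bh)$, whose parity, if defined, is $\sum\phi(X_j)$. By Lemma \ref{l:hyp}, it can lie in a hyperelliptic component only if $m=2$ and $\kappa=(g-1,g-1)$.

In that case we argue differently. Make minimal blocks $Y_1,Y_2$ from $X_1,X_2$, with edges of equal length and with lower corners satisfying $b_1+b_2=g-2$. Glue the left edge of each to the right edge of the other. This gives a surface $S\in\cH(g-1,g-1)$ of type $(0;h_1,h_2)$, again with the right parity. If $h_1,h_2\ge2$, take $b_1=h_1-2$ and $b_2=h_2$. Then $S$ is not in the hyperelliptic component, by Lemma \ref{l:nonhyp}.

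Suppose finally that $h_1=1$ and $h_2=g-1$. Then $g\ge4$, since $g=3$ falls under (a). We may take $X_2$ non-hyperelliptic: for $g=4$ there is no parity condition, and for $g\ge5$ both parities are available. If $S$ were in the hyperelliptic component, $\iota$ would preserve $Y_2$ with quotient a disc. Closing the slit would then give a hyperelliptic curve. But this curve is a small splitting of $X_2$, a contradiction.
\end{proof}

\begin{proposition}\label{p:general}
Let $\cC$ be non-hyperelliptic and $H\le g-1$. If $\cC=\cH^{even}(\kappa)$, assume that some $h_j\ge2$. Then $\cC$ contains a surface of type $(g-1-H+N;\bh)$, where $N=N(\kappa,\bh)$.
\end{proposition}

\begin{proof}
Take partitions as in \eqref{e:packing}. Put $A_s=\sum_{I_s}a_i$ and $H_s=\sum_{J_s}h_j$, and let $2t$ of the numbers $A_s$ be odd.

Arrange $N-t$ vertical cylinders of circumference $2$ in a cycle. At $N-2t$ of the junctions, glue the two boundaries directly and mark a point on the seam. At each of the other $t$ junctions, pinch both boundaries into figure eights with loops of length $1$, and join them by two cylinders of circumference $1$. This gives a surface of genus $t+1$ with $N+t$ cylinders, $2t$ simple zeros and $N-2t$ marked points. Name these points $z_1,\dots,z_N$, so that the order of $z_s$ is $A_s\bmod2$. Each $z_s$ lies on a cylinder loop, which has different domains on its two sides unless $N=1$.

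At $z_s$, insert minimal blocks of genera $h_j$, $j\in J_s$, and $\lfloor A_s/2\rfloor-H_s$ periodic blocks. Insert the first along this cylinder loop, and each later one along the copy which still bounds the original cylinder. We get $S'\in\cH(A_1,\dots,A_N)$, with minimal domains of genera $\bh$ and with
$$(N+t)+(g-1-t-H)=g-1-H+N$$
cylinders. Splitting each $z_s$ into zeros of orders $a_i$, $i\in I_s$, gives a surface $S\in\cH(\kappa)$ of the required type.

Choose all blocks with $\phi(Y)=1$ and $b=0$, except that for $\cC=\cH^{even}(\kappa)$ one block of genus at least $2$ has $\phi(Y)=1$ and $b=1$. If all $a_i$ are even, the initial surface is a torus, and Lemma \ref{l:insert} gives $\phi(S)=1+\sum b$. This is the parity of $\cC$.

It remains to exclude the hyperelliptic component when $\kappa$ is $(2g-2)$ or $(g-1,g-1)$. Here $g\ge3$, so at least one block was inserted. The last block has different domains beyond its two edges, unless $N=1$ and it is the only block. In that case it is minimal of genus $g-1$, and $b=b'$ would mean $b=g-2$. This fails, since $b=0$, or $b=1$ and $g\ge4$. By Lemma \ref{l:nonhyp}, $S'$ is not in a hyperelliptic component. Either $S=S'$, or $S$ is a small splitting of the non-hyperelliptic curve $S'\in\cH(2g-2)$. So $S\in\cC$.
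\end{proof}

If all $a_i$ are even and $m\le g-1$, then $N(\kappa,1^m)=n$. The remaining case is therefore the following.

\begin{proposition}\label{p:even}
Let $\cC=\cH^{even}(\kappa)$, so that $g\ge4$.
\begin{enumerate}
\item If $m\le g-3$, or if $m=g-2$ and some $a_i\ge4$, then $\cC$ contains a surface of type $(g-1-m+n;1^m)$.
\item If $\kappa=(2,\dots,2)$, then $\cC$ contains a surface of type $(g-1;1^{g-2})$.
\item If $\kappa\ne(6)$, then $\cC$ contains a surface of type $(n-1;1^{g-1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first treat all cases except (3) with $n=1$. Start from the following surface of genus $3$ and even parity, supplied by Proposition \ref{p:hyp}.
\begin{center}
\begin{tabular}{lll}
Case & Component & Type\\ \hline
(1), some $a_i\ge4$, $m=0$ & $\cH^{hyp}(4)$ & $(3;\emptyset)$\\
(1), some $a_i\ge4$, $m\ge1$ & $\cH^{hyp}(4)$ & $(2;1)$\\
(1), all $a_i=2$ & $\cH^{hyp}(2,2)$ & $(4;\emptyset)$\\
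(2), and (3) with $n\ge2$ & $\cH^{hyp}(2,2)$ & $(1;1,1)$
\end{tabular}
\end{center}
Mark points on distinct closed leaves of a cylinder until there are $n$ zeros and marked points in all. Each new point adds one cylinder. Each of the $n$ points lies on a cylinder loop with different domains on its two sides.

As in Proposition \ref{p:general}, insert $g-3$ blocks of genus one along these loops, so as to raise the orders to $a_1,\dots,a_n$. Make just enough of the blocks minimal to reach the required number of minimal domains, and make the others periodic. The conditions on $m$ in each row allow this. The total number of domains is $g+n-1$ in the first three rows and $g+n-2$ in the last, so we obtain the stated types. The parity stays even by Lemma \ref{l:insert}. The last block inserted has different domains beyond its two edges, so by Lemma \ref{l:nonhyp} the surface is not in a hyperelliptic component.

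Now consider (3) with $n=1$, so that $g\ge5$. Proposition \ref{p:hyp} gives a surface of type $(0;1,1,1)$ in $\cH^{hyp}(6)$. It is even, so by Lemma \ref{l:d} it has a loop with $q=1$. Insert $g-4$ minimal blocks of genus one successively along this loop and its copies. The result has type $(0;1^{g-1})$ and is even. Since $3(g-1)>2g+1$, Lemma \ref{l:hyp} shows that it is not hyperelliptic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Part (1) is Lemma \ref{l:hyp} together with Proposition \ref{p:hyp}.

In part (2), the conditions are necessary by Lemmas \ref{l:cut} and \ref{l:full}. Lemma \ref{l:a} excludes (a), Lemma \ref{l:bc} excludes (b) and (c), and Lemma \ref{l:d} excludes (d). The remaining types with $H=g$ are realized by Proposition \ref{p:full}. For each $\bh$ with $H\le g-1$, Propositions \ref{p:general} and \ref{p:even} realize the largest $p$ that has not been excluded, if there is one. Lemma \ref{l:delete} then gives all smaller values of $p$.
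\end{proof}

\begin{proof}[Proof of Corollary \ref{c:pairs}]
Let $m\le g-1$. A partition of the zeros with $2t$ parts of odd sum satisfies \eqref{e:packing} for $\bh=1^m$ and suitable $J_s$ exactly when $m\le g-1-t$. Merging two parts lowers $t$ by at most one, and merging two parts of odd sum lowers it by exactly one. Starting from singletons, where $t=k$, we find
$$N(\kappa,1^m)=n-\max\{0,\,m-(g-1-k)\}.$$
So the bound on $p$ in Theorem \ref{t:main} for $\bh=1^m$ is equivalent to the two stated inequalities. Other lists $\bh$ of length $m$ allow no larger $p$, since $H\ge m$ and $N(\kappa,\bh)\le N(\kappa,1^m)$. If $m=g$, then necessarily $\bh=1^g$.

It remains to check that the three exceptional pairs with $m<g$ cannot arise from other lists. For $(n,g-1)$ we have $p\geq1$, so $H=g-1=m$. For $(g,g-2)$ in $\cH(2,\dots,2)$, the value $H=g-1$ would give $p\le n=g-1$. For $(0,3)$ in $\cH(6)$, the value $H=4$ is excluded by Lemma \ref{l:full}.
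\end{proof}

\begin{corollary}\label{c:dense}
Every type that occurs in $\cC$ occurs on a dense subset of $\cC$.
\end{corollary}

\begin{proof}
We use \cite[Theorem 2.1 and Proposition 2.16]{EMM}. There are countably many $GL_2^+(\mathbb R)$-orbit closures, each is locally a finite union of complex linear subspaces in period coordinates, and the orbit of a surface under the triangular subgroup $P$ preserving the vertical direction is dense in its orbit closure.

Triangulate a surface of the given type by saddle connections. A small change in the imaginary parts of the periods is realized by a piecewise affine map which preserves vertical leaves, and hence the type. A proper complex subspace contains only a measure zero set of these deformations. So one of them has a dense $GL_2^+(\mathbb R)$-orbit in $\cC$. Its $P$-orbit is then dense as well, and $P$ preserves types.
\end{proof}

\end{document}
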